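\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{experiment}[theorem]{Random Experiment}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Push}{\textsc{Push}}

\title{The Simultaneous Multicast Problem: \\ Nearly Tight Bounds on the Length of Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The simultaneous multicast problem was studied by Haeupler, Hershkowitz, and Wajc (ICALP'21) as the extension of packet routing from paths to trees. In a network with $n$ vertices, several packets have to be forwarded along given rooted trees, and every edge carries one packet per round. The goal is to finish as early as possible. If at most $C$ trees share an edge and all trees have depth at most $D$, then $CD$ rounds suffice. For paths, the theorem of Leighton, Maggs, and Rao improves this to $O(C+D)$.

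For trees, the best bound so far was $O(C+D+\log^2 n)$, and it was known that the additive term cannot be $o(\log n)$. The exponent of the logarithm remained open.

In this paper we show that the exponent is one. We compute in randomized polynomial time a schedule of length $O(C+D+\log n\,(\log\log n)^3)$. We also construct instances that need $\Omega(\min\{CD,\ \log n/\log\log n\})$ rounds. This determines the worst-case length for all $C$, $D$, and $n$ up to a factor polynomial in $\log\log n$. In particular, the worst-case ratio between the optimum and $C+D$ is $(\log n)^{1/2+o(1)}$.
\end{abstract}

\section{Introduction}

In the simultaneous multicast problem we are given a graph with $n$ vertices and rooted subtrees $T_1,\dotsc,T_k$ of this graph. The root of $T_j$ holds a packet that has to reach every vertex of $T_j$ along the edges of $T_j$. Time proceeds in rounds. A vertex that has received a packet can store it and forward copies in any later round, but every edge carries at most one packet per round. We want a schedule with as few rounds as possible.

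The \emph{congestion} $C$ is the largest number of trees that share an edge, and the \emph{dilation} $D$ is the largest depth of a tree. Both are lower bounds on the length of a schedule. Serving the trees one depth at a time gives a schedule of length at most $CD$.

Most of the literature concerns the case in which every tree is a path. Here Leighton, Maggs, and Rao~\cite{LMR} proved that $O(C+D)$ rounds always suffice, regardless of the size of the network. Their proof applies the Lov\'asz Local Lemma (LLL) repeatedly. It was made algorithmic by Leighton, Maggs, and Richa~\cite{LMRicha} and simplified by Rothvo{\ss}~\cite{Rothvoss}. Ostrovsky and Rabani~\cite{OR} gave a protocol with local control that needs $O(C+D+\log^{1+\varepsilon}N)$ rounds for $N$ packets.

The picture changes once packets are copied. Random initial delays still give a schedule of length $O(C+D\log n)$, and Ghaffari~\cite{Ghaffari} showed that this is nearly optimal for the communication patterns of arbitrary distributed algorithms. Trees lie between these two cases. They arise, for example, when many parts of a network broadcast or aggregate information at the same time over low-congestion shortcuts~\cite{GH}.

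Haeupler, Hershkowitz, and Wajc~\cite{HHW} showed that the theorem of Leighton, Maggs, and Rao fails for trees. They constructed instances that need $\Omega(CD)$ rounds, and concluded that no bound of the form $O(C+D)+o(\log n)$ holds. They also proved that
\begin{equation*}
O(C+D+\log^2 n)
\end{equation*}
rounds always suffice. To our knowledge, these are the best bounds prior to this work. They leave a quadratic gap in the additive term. Moreover, the hard instances of~\cite{HHW} have size doubly exponential in $D$. The worst-case ratio between the optimum and $C+D$ was therefore only known to lie between roughly $\log\log n$ and roughly $\log n$.

In this paper we close both gaps up to factors polynomial in $\log\log n$. All logarithms are to base $2$.

\subsection{Overview of results and techniques}

Our main result is an algorithm whose additive term is almost logarithmic.

\begin{theorem}\label{thm:main}
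There is a randomized algorithm that computes, in expected polynomial time, a schedule of length
\begin{equation*}
O\big(C+D+\log n\,(\log\log n)^3\big).
\end{equation*}
The bound remains true if $n$ is replaced by any $\Lambda\ge4$ such that every tree has at most $\Lambda$ leaves.
\end{theorem}

For paths one may take $\Lambda=4$, which recovers the bound $O(C+D)$. Our second result shows that either Theorem~\ref{thm:main} or the trivial bound $CD$ is always close to optimal.

\begin{theorem}\label{thm:lower}
For all $C\ge2$, $D\ge4$, and $n\ge128$ there is an instance with at most $n$ vertices, congestion at most $C$, and dilation at most $D$ in which every schedule has length
\begin{equation*}
\Omega\left(\min\left\{CD,\ \frac{\log n}{\log\min\{C,\log n\}}\right\}\right).
\end{equation*}
\end{theorem}

Hence, for $D<n$ the worst-case length of an optimal schedule is $C+D+\min\{CD,\log n\}$ up to a factor $(\log\log n)^{O(1)}$. For the ratio to the trivial lower bound we obtain the following.

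\begin{corollary}\label{cor:ratio}
Over all instances with at most $n$ vertices, the largest ratio between the optimal length and $C+D$ is $\Omega(\sqrt{\log n/\log\log n})$ and $O(\sqrt{\log n}\,(\log\log n)^{3/2})$. The upper bound is attained in randomized polynomial time.
\end{corollary}

In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to a relaxed problem, in which an edge may carry a constant number of packets per round. We solve this problem with the LLL in Section~\ref{sec:relaxed}. Section~\ref{sec:lower} contains the proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:ratio}.

\paragraph{Our techniques.}
We first recall the argument for paths, in the form given by Rothvo{\ss}~\cite{Rothvoss}. Every path is cut into blocks at several scales, and every block receives a random delay. The delays are fixed from the coarsest scale to the finest, while the expected load of every edge in every round is kept bounded. When delays of magnitude $w$ are fixed, a bad event has probability exponentially small in a power of $w$. A block has only $\mathrm{poly}(w)$ edges, so the LLL applies.

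For trees the last step breaks down. A block of a given depth may be a single path, or it may contain almost the whole network. Haeupler et al.\ avoid this by decomposing the trees, using subtree sizes, into paths of length about $\log n$, and treating these paths as separate packets. A packet may have to traverse $\log n$ such paths one after another, which explains the term $\log^2 n$.

Our approach is closer in spirit to that of Bamas, Garg, and Rohwedder~\cite{BGR}, who met a similar obstacle in the submodular Santa Claus problem. They had to apply the LLL to hyperedges of very different sizes, for which no single sparsification of the instance works. Their solution is a whole hierarchy of resolutions. Each bad event is stated at a resolution where the objects that cause it are small, and the solution is carried through the hierarchy with a loss per level that is about the inverse of the number of levels.

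In our setting, the size of a subtree is its number of leaves. We cut each tree once for every scale $w$, and we end a piece when the size of the remaining subtree has dropped by a factor $2^b$, where $b$ depends on $w$. Such a piece has at most $2^b$ branches, whatever the shape of the tree. The LLL can handle it if we allow the load to grow by about $\sqrt{b/w}$. Pieces are needed on only $S\approx\log\log n$ scales, so we can afford $b=w/S^2$. On the other hand, a path from the root to a leaf is cut for this reason at most $(\log n)/b$ times, and each cut costs a delay of $w$. This gives $S^2\log n$ per scale, and $S^3\log n$ in total.

The lower bound shares with~\cite{HHW} the idea of letting the trees branch on the outcome of a conflict. The difference is that we work with a fixed set of trees. Packets that win a conflict are not discarded. They are made to compete with each other until they have been delayed as much as the losers. This makes the instance singly exponential in size.

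\paragraph{Additional implications.}
The analysis is not tied to the largest tree. In Section~\ref{sec:reduction} we also obtain a schedule in which every tree pays only for its own depth and its own number of leaves. By reversing time, all our results hold for simultaneous aggregation towards the roots as well.

\paragraph{A remark on the remaining gap.}
We do not prove the bound $O(C+D+\log n)$, and we do not rule it out. As in~\cite{HHW}, vertices may store any number of packets. Our algorithm is centralized.

\section{Reduction to relaxed schedules}\label{sec:reduction}

A \emph{transmission} is a pair $x=(j,e)$ with $e\in T_j$. We direct the edges of $T_j$ away from the root. The \emph{parent} of $x$ is the transmission of $T_j$ on the edge that enters the tail of $e$, if there is one. The \emph{depth} $h(x)\ge1$ is the distance in $T_j$ from the root to the head of $e$.

Let $\Lambda_j$ be the number of leaves of $T_j$, and let $\lambda(x)\ge1$ be the number of those that are reached through $e$. The \emph{rank} of $x$ is
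\begin{equation*}
r(x)=\log\frac{\Lambda_j}{\lambda(x)} .
\end{equation*}
It lies in $[0,\log\Lambda_j]$ and does not decrease from a parent to its child.

A \emph{$\gamma$-relaxed schedule} assigns a positive integer $t(x)$ to every transmission $x$ such that
\begin{enumerate}
\item $t(x)>t(x')$ whenever $x'$ is the parent of $x$, and
\item for every edge $e$ and every $\tau$, at most $\gamma$ transmissions $x$ on $e$ have $t(x)=\tau$.
\end{enumerate}

\begin{lemma}\label{lem:stretch}
A $\gamma$-relaxed schedule can be turned into a schedule that performs every transmission $x$ by round $\gamma\, t(x)$.
\end{lemma}
\begin{proof}
Replace each round $\tau$ by $\gamma$ rounds. In these rounds, every edge performs its transmissions with $t(x)=\tau$ in an arbitrary order.
\end{proof}

We call a sequence $b_0,b_1,\dotsc$ of positive rational numbers \emph{admissible} if
\begin{equation}\label{eq:admissible}
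\sum_{i\ge0}\sqrt{b_i/2^i}\le6 .
\end{equation}
The next section is devoted to the following statement.

\begin{theorem}\label{thm:relaxed}
For every admissible sequence, we can compute in expected polynomial time a $2^{21}$-relaxed schedule such that every transmission $x$ satisfies
\begin{equation*}
t(x)=O\Big(C+h(x)+\sum_{i\ge0}2^i\big\lfloor r(x)/b_i\big\rfloor\Big).
\end{equation*}
The hidden constant is absolute.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that every tree has at most $\Lambda$ leaves, and let $S=\lceil\log(\log\Lambda+2)\rceil$. Then all ranks are smaller than $2^S$. We set
\begin{equation*}
b_i=\begin{cases}2^i/S^2&\text{if } i<S,\\ 2^S&\text{if } i\ge S.\end{cases}
\end{equation*}
This sequence is admissible, because the sum in~\eqref{eq:admissible} equals $1+\sum_{i\ge0}2^{-i/2}<5$. For $i\ge S$ we have $\lfloor r(x)/b_i\rfloor=0$. For $i<S$ we have $2^i\lfloor r(x)/b_i\rfloor\le S^2\log\Lambda$. Theorem~\ref{thm:relaxed} and Lemma~\ref{lem:stretch} therefore give a schedule of length $O(C+D+S^3\log\Lambda)$. Finally, we may always take $\Lambda=\max\{n,4\}$.
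\end{proof}

A sequence that does not depend on the instance gives individual guarantees.

\begin{corollary}\label{cor:individual}
In expected polynomial time we can compute a schedule in which, for every $j$, the packet of $T_j$ reaches each vertex of depth $h$ by round
\begin{equation*}
O\big(C+h+\log\Lambda_j\cdot\log^4(\log\Lambda_j+2)\big).
\end{equation*}
\end{corollary}
\begin{proof}
The sequence $b_i=2^i/(i+1)^3$ is admissible, since $\sum_{i\ge0}(i+1)^{-3/2}<3$. The term $2^i\lfloor r(x)/b_i\rfloor$ is at most $(i+1)^3r(x)$. It vanishes unless $2^i\le(i+1)^3r(x)$, which forces $i=O(\log(r(x)+2))$. Now sum over $i$ and use $r(x)\le\log\Lambda_j$.
\end{proof}

\section{Relaxed schedules for non-uniform trees}\label{sec:relaxed}

In this section we prove Theorem~\ref{thm:relaxed}. The only property of the network that we use is that the transmissions on any one edge belong to different trees, and that there are at most $C$ of them.

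\subsection{Overview and notation}

For $i\ge0$ let $w_i=2^{i+20}$, and let $d$ be the smallest index with $w_d\ge C$. We refer to $0,\dotsc,d$ as \emph{levels}. At level $i$, a transmission $x$ gets the label
\begin{equation*}
\alpha_i(x)=\left\lfloor\frac{h(x)-1}{w_i^2}\right\rfloor+\left\lfloor\frac{r(x)}{b_i}\right\rfloor .
\end{equation*}
Neither term decreases from a parent to its child. We link a transmission to its parent if the two have the same label at level $i$. The connected components under these links are the \emph{pieces} of level $i$, and we write $Q_i(x)$ for the piece that contains $x$. Both terms of the label are constant on a piece. The pieces of different levels need not be nested, and pieces of different levels are treated as different objects.

\begin{experiment}\label{exp:delays}
For every level $i$ and every piece $Q$ of level $i$, choose a delay $\xi(Q)\in\{0,\dotsc,w_i-1\}$ uniformly and independently. Then set
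\begin{equation*}
t(x)=h(x)+\sum_{i=0}^d\Big(w_i\,\alpha_i(x)+\xi(Q_i(x))\Big).
\end{equation*}
\end{experiment}

In Section~\ref{sec:pieces} we show that pieces are small, and that every outcome of the experiment respects the order of the transmissions and the time bound. In Section~\ref{sec:LLL} we fix the delays of one level without increasing the expected loads by much. In Section~\ref{sec:assemble} we go through all levels and obtain the relaxed schedule.

\subsection{Properties of pieces}\label{sec:pieces}

The first lemma will bound the dependencies between bad events. It holds for trees of any size and shape.

\begin{lemma}\label{lem:size}
Every piece of level $i$ contains at most $w_i^2\,2^{b_i}$ transmissions.
\end{lemma}
\begin{proof}
A piece $Q$ is a subtree with a unique topmost transmission $x^*$. Call $x\in Q$ \emph{terminal} if no child of $x$ lies in $Q$. As $Q$ is connected, no terminal transmission is an ancestor of another one. Hence the sets of leaves reached through different terminal transmissions are disjoint, and all these leaves are reached through $x^*$.

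The value $\lfloor r(x)/b_i\rfloor$ is constant on $Q$. Thus every $x\in Q$ has $r(x)-r(x^*)<b_i$, that is, $\lambda(x)>2^{-b_i}\lambda(x^*)$. It follows that there are at most $2^{b_i}$ terminal transmissions.

Every member of $Q$ lies on the path from $x^*$ to a terminal transmission. Such a path has at most $w_i^2$ members, because $\lfloor(h(x)-1)/w_i^2\rfloor$ is constant on $Q$.
\end{proof}

\begin{lemma}\label{lem:order}
In every outcome of Random Experiment~\ref{exp:delays}, we have $t(x)>t(x')$ whenever $x'$ is the parent of $x$. Moreover,
\begin{equation*}
1\le t(x)\le 2h(x)+2w_d+\sum_{i=0}^d w_i\big\lfloor r(x)/b_i\big\rfloor .
\end{equation*}
\end{lemma}
\begin{proof}
We compare the summands of level $i$ in $t(x)$ and $t(x')$. If $\alpha_i(x)=\alpha_i(x')$, then $Q_i(x)=Q_i(x')$ and the summands are equal. Otherwise the label increases by at least one, while the delay decreases by less than $w_i$. So no summand decreases, and $h(x)=h(x')+1$ gives the first statement.

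For the second statement, the first terms of the labels contribute at most $h(x)\sum_i1/w_i\le h(x)$, and the delays contribute at most $\sum_{i\le d}w_i\le2w_d$.
\end{proof}

\subsection{Selection of delays}\label{sec:LLL}

Suppose that the delays of all levels above $i$ have been fixed, and that those of levels $0,\dotsc,i$ are still random. We call this \emph{stage $i$} and denote probabilities at this stage by $\P_i$. For an edge $e$ and an integer $\tau$, the \emph{expected load} is
\begin{equation*}
L_i(e,\tau)=\sum_{x\text{ on }e}\P_i[t(x)=\tau].
\end{equation*}
We record two facts about a transmission $x$ at stage $i$. First, $t(x)$ is the sum of a uniform variable with $w_i$ values and an independent variable. Hence
\begin{equation}\label{eq:flat}
\P_i[t(x)=\tau]\le1/w_i\qquad\text{for all }\tau .
\end{equation}
Second, the possible values of $t(x)$ form an interval of at most $w_0+\dotsb+w_i\le2w_i$ integers. We call it the \emph{window} of $x$ at stage $i$.

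The following lemma is the main step. It shows that the price of large pieces is a small increase of the load.

\begin{lemma}\label{lem:step}
Let $1\le i\le d$ and $1\le\theta\le2$, and define
\begin{equation*}
\eta_i=w_i^{-1/4}+4\sqrt{b_i/w_i}.
\end{equation*}
Suppose that $L_i(e,\tau)\le\theta$ for all $e$ and $\tau$. Then we can fix the delays of level $i$, in expected polynomial time, such that $L_{i-1}(e,\tau)\le\theta+\eta_i$ for all $e$ and $\tau$.
\end{lemma}

Before the proof we note that the increases are summable. Since the sequence $(b_i)$ is admissible,
\begin{equation}\label{eq:sum}
\sum_{i\ge1}\eta_i\le2^{-5}\sum_{i\ge1}2^{-i/4}+4\cdot2^{-10}\cdot6<1 .
\end{equation}

We now prove Lemma~\ref{lem:step}. Write $w=w_i$, $b=b_i$, and $\eta=\eta_i$. Choose the delays of level $i$ uniformly and independently, which makes $L_{i-1}(e,\tau)$ a random variable. For every pair $(e,\tau)$ such that $\tau$ lies in the stage-$i$ window of some transmission on $e$, let $B_{e,\tau}$ be the bad event that
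\begin{equation*}
L_{i-1}(e,\tau)>\theta+\eta .
\end{equation*}
For all other pairs, $L_{i-1}(e,\tau)$ is zero.

\begin{claim}\label{cla:probability}
Every bad event has probability at most $\exp(-\sqrt w/12-b)$.
\end{claim}
\begin{proof}
For a transmission $x$ on $e$, let $Y_x=\P_{i-1}[t(x)=\tau]$. This is a function of the single delay $\xi(Q_i(x))$. The transmissions on $e$ belong to different trees, and hence to different pieces, so the variables $Y_x$ are independent. By~\eqref{eq:flat} they take values in $[0,2/w]$. Their sum is $L_{i-1}(e,\tau)$, and its expectation is $L_i(e,\tau)\le\theta$.

We apply the Chernoff bound (Proposition~\ref{prop:chernoff}) with $\mu=\theta$ and $\delta=\eta/\theta$, which is at most $1$ by~\eqref{eq:sum}. This gives
\begin{equation*}
\P[B_{e,\tau}]\le\exp\left(-\frac{\eta^2w}{6\theta}\right)\le\exp\left(-\frac{\eta^2w}{12}\right).
\end{equation*}
The claim follows from $\eta^2w\ge\sqrt w+16b$.
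\end{proof}

\begin{claim}\label{cla:dependency}
Every bad event shares a delay with at most $16w^4\,2^b$ bad events, including itself.
\end{claim}
\begin{proof}
The event $B_{e,\tau}$ is determined by the delays $\xi(Q_i(x))$ of those transmissions $x$ on $e$ whose window at stage $i$ contains $\tau$. All these windows lie in the interval $(\tau-2w,\tau+2w)$. Each such $x$ therefore contributes exactly $1$ to
\begin{equation*}
\sum_{|\tau'-\tau|<2w}L_i(e,\tau')\le4w\theta\le8w .
\end{equation*}
So the event is determined by at most $8w$ delays.

Conversely, the delay of a piece $Q$ is used for $B_{e',\tau'}$ only if $Q$ contains a transmission on $e'$ whose window contains $\tau'$. By Lemma~\ref{lem:size} there are at most $w^22^b\cdot2w$ such events. The claim is the product of the two bounds.
\end{proof}

\begin{proposition}[Lov\'asz Local Lemma, see~\cite{MT}]\label{prop:LLL}
Consider finitely many bad events, each determined by a subset of a finite set of independent random variables. Suppose that every event has probability at most $p$ and shares a variable with at most $\Delta$ events, including itself, where $\Delta\ge2$. If $\mathrm{e}\,p\Delta\le1$, then some assignment of the variables avoids all bad events. Repeatedly resampling the variables of an event that occurs finds such an assignment, and the expected number of resamplings is at most the number of events.
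\end{proposition}

By Claims~\ref{cla:probability} and~\ref{cla:dependency}, we may apply this proposition with
\begin{equation*}
\mathrm{e}\,p\Delta=16\mathrm{e}\,w^4\,2^b\exp(-\sqrt w/12-b)\le16\mathrm{e}\,w^4\exp(-\sqrt w/12)\le1 .
\end{equation*}
The last inequality holds for all $w\ge2^{21}$. Note that the factor $2^b$, which accounts for the branching of a piece, has cancelled.

It remains to consider the running time. We have $w_d\le\max\{2^{20},2C\}$, and every transmission gives rise to at most $2w_d$ bad events. The distribution of $t(x)$ is a convolution of at most $d+1$ uniform distributions, so each bad event can be checked in polynomial time. This proves Lemma~\ref{lem:step}.

\subsection{Assignment of rounds to transmissions}\label{sec:assemble}

We are ready to complete the proof of Theorem~\ref{thm:relaxed}. At stage $d$ no delay is fixed, and~\eqref{eq:flat} gives
\begin{equation*}
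L_d(e,\tau)\le C/w_d\le1\qquad\text{for all $e$ and $\tau$.}
\end{equation*}
We apply Lemma~\ref{lem:step} for $i=d,d-1,\dotsc,1$, with $\theta=1+\sum_{i<i'\le d}\eta_{i'}$. By~\eqref{eq:sum}, this value is always at most $2$. We arrive at stage $0$ with $L_0(e,\tau)\le2$ for all $e$ and $\tau$.

Now set all delays of level $0$ to zero. A transmission $x$ on $e$ that ends up with $t(x)=\tau$ had $\P_0[t(x)=\tau]=1/w_0$. Hence there are at most $w_0L_0(e,\tau)\le2^{21}$ such transmissions. By Lemma~\ref{lem:order}, the map $t$ is a $2^{21}$-relaxed schedule and satisfies the required time bound. This proves Theorem~\ref{thm:relaxed}.

\section{Lower bounds on the length of schedules}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We first describe an adversary that builds the trees while watching a schedule. We then merge all its possible runs into one fixed instance. Theorem~\ref{thm:lower} will follow from the next lemma.

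\begin{lemma}\label{lem:construction}
Let $s\ge0$ and $R\ge1$ be integers, and let $q=2^s$. There is an instance with congestion at most $2q$, dilation at most $4R$, and at most $2^{7(s+1)qR}$ vertices in which every schedule has length at least $qR$.
\end{lemma}

\paragraph{The adversary.}
There are $P=(s+1)q$ trees with distinct roots. Every tree has one \emph{marked} vertex, which initially is its root. The \emph{arrival time} of a tree is the round in which its packet reaches the marked vertex. For a root it is $0$.

To \emph{probe} a set of trees, the adversary creates two new vertices $y$ and $z$, and extends each of these trees from its marked vertex to $y$ and on to $z$. If $2p$ trees are probed, the \emph{answer} is the set of the $p$ trees whose packets cross the edge $yz$ last. If a single tree is probed, the answer is this tree. The trees in the answer \emph{advance}, which means that their marks move to $z$. All other marks stay where they are.

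Let $p$ be a power of two, and let $A$ be a set of trees whose size is a positive multiple of $p$. The procedure $\Push(A,p)$ works on its own copy of the set $A$ as follows.
\begin{enumerate}
\item While $|A|\ge2p$, probe the $2p$ trees of $A$ with the smallest indices, and remove from $A$ the $p$ trees that advance.
\item Now $|A|=p$. If $p=1$, probe the remaining tree. Otherwise call $\Push(A,p/2)$ twice, both times with this set $A$.
\end{enumerate}

\begin{claim}\label{cla:push}
If all trees of $A$ have arrival time at least $\tau$ before $\Push(A,p)$, then all of them have arrival time at least $\tau+p$ afterwards. The procedure makes exactly $|A|+p\log p$ advances.
\end{claim}
\begin{proof}
We use induction on $p$. In a probe of step~1, the $2p$ packets cross the new edge $yz$ in distinct rounds after round $\tau$. So the last $p$ of them arrive at $z$ after round $\tau+p$. This step makes $|A|-p$ advances.

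If $p=1$, step~2 makes one advance and increases the arrival time of the remaining tree by at least one. If $p>1$, the two recursive calls raise the bound for the remaining trees to $\tau+p/2$ and then to $\tau+p$. Together they make $2\big(p+\tfrac p2(\log p-1)\big)=p+p\log p$ advances.
\end{proof}

The adversary calls $\Push(A,q)$ exactly $R$ times, each time with the set $A$ of all $P$ trees. By Claim~\ref{cla:push}, every run has the following two properties.
\begin{itemize}
\item[(a)] At the end, every tree has arrival time at least $qR$.
\item[(b)] There are $R(P+sq)\le2PR$ advances in total. In particular, some tree advances at most $2R$ times.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
The behaviour of the adversary depends only on the answers it receives. Consider its decision tree, which has a node for every probe and a branch for every conceivable answer. The sequence of the sizes of the probes is the same in all runs. A probe that causes $p$ advances has at most $\binom{2p}{p}\le4^p$ answers. By~(b), the decision tree therefore has at most $16^{PR}$ leaves and at most $2PR\cdot16^{PR}$ probe nodes.

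For every probe node $g$ we create vertices $y_g$ and $z_g$ and the edge $y_gz_g$. The answers that lead to $g$ determine which trees are probed at $g$ and where their marks are. Each mark is a root or a vertex $z_{g'}$ for an ancestor $g'$ of $g$. We extend every tree probed at $g$ from its mark to $y_g$ and on to $z_g$, adding the necessary edges to the graph.

If we process ancestors first, each extension attaches two new vertices to a vertex that is already in the tree. So we do obtain trees. Every edge is incident to exactly one vertex $y_g$ and is used only by trees probed at $g$. So the congestion is at most $2q$. The number of vertices is at most
\begin{equation*}
P+4PR\cdot16^{PR}\le5PR\cdot16^{PR}\le2^{7PR}.
\end{equation*}
We call this the \emph{full} instance. The instance of the lemma is obtained from it by deleting all transmissions of depth more than $4R$.

Consider a schedule of length $T$ for the truncated instance. Extend it to the full instance by performing the deleted transmissions one at a time, in order of depth, after round $T$. Now run the adversary and answer its probes according to the extended schedule. This is possible because the full instance contains the probes of every run.

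By~(b), some tree advances at most $2R$ times. Each advance increases the depth of its mark by two, so its final mark has depth at most $4R$. Its packet therefore reaches this mark by round $T$. By~(a), we conclude that $T\ge qR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=2^s$ be the largest power of two with $2q\le C$ and $7(s+1)q\le\log n$. It exists because $q=1$ qualifies. Note that $s+1=\log(2q)\le\log\min\{C,\log n\}$. We apply Lemma~\ref{lem:construction} with
\begin{equation*}
R=\min\left\{\left\lfloor\frac D4\right\rfloor,\ \left\lfloor\frac{\log n}{7(s+1)q}\right\rfloor\right\}\ge1 .
\end{equation*}
The instance has the required size, congestion, and dilation.

If the second term attains the minimum, then $qR\ge\log n/(14(s+1))$. Otherwise $R\ge D/8$, and we use the maximality of $q$. Either $4q>C$, in which case $qR\ge CD/32$. Or $14(s+2)q>\log n$, in which case $qR\ge q\ge\log n/(28(s+1))$.
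\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
For the lower bound, let $n$ be large and apply Theorem~\ref{thm:lower} with $C=D=\lfloor\sqrt{\log n/\log\log n}\rfloor$. Every schedule then has length $\Omega(C^2)$.

For the upper bound, let $X=\log n\,(\log\log n)^3$. If $C+D\ge\sqrt X$, then the schedule of Theorem~\ref{thm:main} has length $O(\sqrt X\,(C+D))$. Otherwise the trivial schedule has length at most $CD\le\sqrt X\,(C+D)$.
\end{proof}

\section{Conclusion}

We showed that simultaneous multicasts can be scheduled in $O(C+D+\log n\,(\log\log n)^3)$ rounds. We also showed that the better of this bound and $CD$ is optimal in the worst case, for all parameters, up to a factor polynomial in $\log\log n$. The difficulty compared to paths is that subtrees of very different sizes have to be handled by the same applications of the LLL. Cutting the trees separately for every scale overcomes it.

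The main question left open is whether $O(C+D+\log n)$ rounds always suffice. Our analysis charges every halving of the subtree size on each of the $S\approx\log\log n$ scales, and it loses a further factor $S^2$ to keep the total increase of the load constant. Avoiding this seems to require a scheme that delays a packet only on the scales where a conflict actually occurs. It would also be interesting to reach the bound of Theorem~\ref{thm:main} with a distributed algorithm.

\appendix

\section{Concentration bounds}

\begin{proposition}[Chernoff bound, see e.g.~\cite{MU}]\label{prop:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,a]$, and suppose that $\E[Y]\le\mu$. Then for every $0<\delta\le1$,
\begin{equation*}
\P\big[Y\ge(1+\delta)\mu\big]\le\exp\left(-\frac{\delta^2\mu}{3a}\right).
\end{equation*}
\end{proposition}

The bound is usually stated for $a=1$ and $\E[Y]=\mu$. The form above follows by scaling and by adding deterministic summands of total value $\mu-\E[Y]$.

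\end{document}
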